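# Sharp Wasserstein Rates and Optimal Radii for Radial Neighbors Gaussian Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

A radial neighbors Gaussian process (RadGP) conditions each of $n$ locations on its predecessors within a radius $\rho$. We determine the order of its squared Wasserstein-2 error. For covariances decaying like $|x|^{-r}$ in $\mathbb R^d$, the order is $n\rho^{d-2r}$ for every $r>d$, with a matching lower bound for every ordering. For $r\le d$ the error can grow exponentially in $n$. We also obtain the exact order under subexponential decay. For a class containing the Matérn and the nonsmooth integrable generalized Cauchy covariances, the upper bounds hold for all finite sets of locations, with no separation condition. As a consequence, we find the order of the smallest radius that guarantees vanishing error for the Matérn, Gaussian and generalized Cauchy models.

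## 1. Introduction

Evaluating a Gaussian process density at $n$ spatial locations takes $O(n^3)$ operations, so large data sets call for approximation. Common choices are low-rank models (Banerjee et al., 2008), tapered covariances (Furrer et al., 2006) and the method of Vecchia (1988), which conditions each observation on a subset of the earlier ones. The last defines a valid process (Datta et al., 2016), whose accuracy depends on the ordering and the conditioning sets (Guinness, 2018).

Guarantees for Vecchia's method are of two main kinds. The first uses multiscale graphs. Schäfer et al. (2021) and Kang et al. (2024) bound the Kullback–Leibler error under maximin ordering for Green's functions of integer-order elliptic boundary value problems. Szabo and Zhu (2024) prove posterior contraction for layered graphs; see Kassi et al. (2026) for related results on banded approximations. The second kind, due to Zhu et al. (2024), uses a single radius and allows any ordering and general decaying covariances. To our knowledge, their Wasserstein bounds are the best available for RadGP.

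Those bounds leave three questions open. They come without lower bounds, and the authors ask whether the resulting radii can be made optimal. They give no convergence for decay exponents $r\le d+1$. Finally, they diverge as the minimal separation distance $q$ tends to zero, which excludes clustered designs and fixed domain asymptotics.

This paper addresses all three. We find the exact rate in $n$ and $\rho$, show that $r>d$ is the exact range, and remove $q$ from the bounds under a regularity condition on the covariance.

The proofs draw on several earlier ideas. Decay of a well-conditioned matrix passes to its inverse (Jaffard, 1990; see Köhldorfer and Balazs, 2025, for operator-valued entries), to its Cholesky factors (Krishtal et al., 2015) and, in time series, to finite predictors (Baxter, 1962). We adapt the commutator method of Sjöstrand (1995) and Shin and Sun (2009). To handle arbitrarily ill-conditioned matrices, we work in the covariance norm and bound all innovations from one unit cube together. This uses a Caccioppoli inequality, a tool applied to kernel matrices by Angleitner et al. (2021).

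## 2. Radial Neighbors Gaussian Process

Let $Z$ be a centered stationary Gaussian process on $\mathbb R^d$ with continuous covariance $K$. Let $\mathcal D=\{w_1,\dots,w_n\}$ have minimal separation distance $q$, and suppose that the covariance matrix $\Sigma$ of $Z_{\mathcal D}$ is nonsingular.

Following Zhu et al. (2024), a *$\rho$-radial graph* is a directed acyclic graph on $\mathcal D$ that joins every pair of locations at distance less than $\rho$. We call it *minimal* if it has no other edges. Label the locations so that parents precede children. Under the RadGP $\hat Z_{\mathcal D}$, the conditional law at $w_i$ given all predecessors is that of $Z_{w_i}$ given $Z_{\mathrm{pa}(w_i)}$. Its covariance matrix is denoted by $\hat\Sigma$.

## 3. Theoretical Properties

### 3.1. Wasserstein Distance and a Coupling

Write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. Let $W_2^2$ be the infimum of $\mathbb E|Z_{\mathcal D}-\hat Z_{\mathcal D}|^2$ over all couplings.

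Let $e_i^{\top}Z_{\mathcal D}$ and $\hat e_i^{\top}Z_{\mathcal D}$ be the standardized residuals from regressing $Z_{w_i}$ on all its predecessors and on its parents, respectively. With $L=(e_1,\dots,e_n)$ and $\hat L=(\hat e_1,\dots,\hat e_n)$, we have $\Sigma^{-1}=LL^{\top}$ and $\hat\Sigma^{-1}=\hat L\hat L^{\top}$. We couple the processes by $\hat L^{\top}\hat Z_{\mathcal D}=L^{\top}Z_{\mathcal D}$ and put
$$\mathcal E=\max_j\mathbb E(Z_{w_j}-\hat Z_{w_j})^2 .$$
Then $W_2^2\le n\mathcal E$.

### 3.2. Spatial Decaying Families

A *profile* is a function
$$\omega(t)=(1+t)^{-r}e^{-\varphi(t)},\qquad t\ge0,$$
where $r>d$ and $\varphi$ is nondecreasing and subadditive, with $\varphi(0)=0$ and $\varphi(1)\le1$. Put $\gamma(\omega)=\limsup_{t\to\infty}\{\varphi(t+1)-\varphi(t)\}$. The profile is *subexponential* if $\gamma(\omega)=0$. We write $\omega(x)=\omega(|x|)$ and
$$\tau_1(\rho)=\int_{|x|\ge\rho}\omega(x)\,dx,\qquad \tau_2(\rho)=\int_{|x|\ge\rho}\omega(x)^2\,dx .$$

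Zhu et al. (2024) consider two families of nonnegative isotropic covariances. The family $\mathscr Z_{c_r}$ has envelope $(1+t)^{-r}$, which is the case $\varphi=0$. The family $\mathscr Z_{v_p}$, $p>1$, has envelope $1/\{(1+t^{d+1})v_p(t)\}$, where $v_p(t)=\sum_kt^k/(k!)^p$. Up to a bounded factor, this is the case $r=d+1$, $\varphi=\log v_p$. It is a subexponential profile because comparison of coefficients gives $v_p(s+t)\le v_p(s)v_p(t)$ and $v_p'/v_p\to0$.

The next condition will replace separation of the locations. We write $\mathcal F$ for the Fourier transform.

**Condition 1.** There are $s>d/2$ and a decomposition $K=K_1+K_2$, with $K_1$ supported in the unit ball and $K_2$ smooth, such that for all multi-indices $\alpha$,
$$\mathcal FK(\xi)\ge c(1+|\xi|)^{-2s},\quad |\partial^\alpha\mathcal FK_1(\xi)|\le C_\alpha(1+|\xi|)^{-2s-|\alpha|},\quad |\partial^\alpha K_2(x)|\le C_\alpha\,\omega(x).$$

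### 3.3. Rate of Approximation

**Theorem 1.** *Let $\omega$ be a subexponential profile. Suppose that $|K|\le\omega$ and $\max(1,q^{-d})/\lambda_{\min}(\Sigma)\le\kappa$. There are $C$ and $\rho_0$, depending only on $d,\omega,\kappa$, such that every $\rho$-radial graph with $\rho\ge\rho_0$ satisfies*
$$W_2^2/n\le\mathcal E\le C\tau_2(\rho),\qquad \|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I\|_2\le C\tau_1(\rho).\tag{1}$$
*If $\varphi=0$, then $C$ and $\rho_0$ are bounded by polynomials in $\kappa$.*

**Theorem 2.** *Let $K$ satisfy Condition 1 with a subexponential profile $\omega$. Then (1) holds for every finite $\mathcal D\subset\mathbb R^d$ and every $\rho$-radial graph with $\rho\ge\rho_0$, where $C$ and $\rho_0$ depend only on $K$ and $\omega$. If Condition 1 holds with $e^{-a|x|}$, $a>0$, in place of $\omega(x)$, the same is true with $e^{-c\rho}$ in place of $\tau_1$ and $\tau_2$, for some $c=c(K)>0$.*

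The spectral lower bound used by Zhu et al. (2024) provides a value of $\kappa$, by their Lemma S2. Theorem 1 therefore applies under their hypotheses. For fixed $q$ and a fixed spectral lower bound, the bounds on $W_2^2$ compare as follows.

| Family | Zhu et al. (2024) | Theorem 1 |
|---|---|---|
| $\mathscr Z_{c_r}$ | $n\rho^{-(r-d-1)}$, for $r\ge d+1$ | $n\rho^{-(2r-d)}$, for $r>d$ |
| $\mathscr Z_{v_p}$ | $n/v_p(\rho/\sqrt d)$ | $n\tau_2(\rho)\lesssim n\rho^{-d-2}/v_p(\rho)^2$ |

From a finite sample viewpoint there are two further gains. The bound holds at each location, and the threshold $\rho_0$ does not grow with $n$. From an asymptotic viewpoint, Theorem 2 gives one bound for increasing, mixed and fixed domains.

### 3.4. Lower Bounds and Instability

No ordering improves the rates above.

**Theorem 3.** *In each case below there are $c,\rho_1>0$, independent of $N$ and $M$, such that every minimal $\rho$-radial graph with $\rho_1\le\rho\le cN$ satisfies $W_2^2\ge cn\tau_2(\rho)$.*

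*(i) The profile $\omega$ is any subexponential one, $\mathcal D=\{1,\dots,N\}^d$, and $K$ is a suitable isotropic covariance, depending only on $\omega$ and $d$, with $0\le K\le\omega$, $\mathcal FK>0$ and $\lambda_{\min}(\Sigma)\ge c$.*

*(ii) The profile is $(1+t)^{-r}$, $K$ is any covariance satisfying Condition 1 and $\liminf_{|x|\to\infty}|x|^r|K(x)|>0$, and $\mathcal D\subset[0,N)^d$ has between $M$ and $2M$ points in each of the $N^d$ unit cubes.*

Letting $M\to\infty$ in (ii) shows that, on a large fixed domain, the error per location remains of exact order $\rho^{d-2r}$.

The next result shows that the hypotheses of Theorems 1 and 2 cannot simply be dropped.

**Theorem 4.** *In each case below, with $K$ and $\rho$ fixed, there is a sequence of designs and minimal $\rho$-radial graphs along which $W_2$ grows exponentially in $n$.*

*(i) The covariance $K$ is any nonzero $C^4$ covariance with a spectral density, and $\rho$ is sufficiently small. The designs have $q=2\rho/9$.*

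*(ii) The radius $\rho$ is sufficiently large, and $K$ is a suitable member of $\mathscr Z_{c_d}$, depending on $\rho$. The designs have $q\ge1$ and $\lambda_{\min}(\Sigma)\ge\lambda_0$, where $\lambda_0>0$ depends only on $d$.*

Since $\mathscr Z_{c_d}\subset\mathscr Z_{c_r}$ for $r\le d$, part (ii) shows that $r>d$ is the exact range in Theorem 1. Part (i) covers Matérn covariances with smoothness $\nu>2$, so Theorem 2 needs the threshold $\rho_0$. Applied to a rescaled Gaussian covariance, it gives instability under any profile and at any radius, so Theorem 1 needs $\kappa$.

### 3.5. Choice of Radius

Let $\mathcal W(n,q,\rho)$ be the supremum of $W_2^2$ over all designs with at most $n$ points and separation at least $q$, and over all $\rho$-radial graphs. We set variance and range parameters to one.

**Corollary 1.** *Let $n\to\infty$, with $\rho$ and $q\in(0,1]$ depending on $n$ in any way. The constants $C$ depend only on $K$.*

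*(1) For the Matérn covariance with any $\nu>0$, $\mathcal W\to0$ if $\rho\ge C\log n$, and $\mathcal W\to\infty$ if $\rho\le(\log n)/3$.*

*(2) For $K(x)=e^{-|x|^2}$, $\mathcal W\to0$ if $\rho\ge Cq^{-1}\log(n/q)$, and $\mathcal W\to\infty$ if $\rho\le(8q)^{-1}\log n$ and $q\ge n^{-1/12}$.*

*(3) For $K(x)=(1+|x|^\delta)^{-\lambda/\delta}$ with $0<\delta<2$ and $\lambda>d$, $\mathcal W\to0$ if and only if $\rho/n^{1/(2\lambda-d)}\to\infty$.*

The corresponding sufficient radii in Zhu et al. (2024) have orders $(q^{-2\nu-d}+\log n)^3$, $(e^{c/q^2}+\log n)^3$ and $q^{-c}n^{1/(\lambda-d-1)}$, the last for $\lambda>d+1$.

## 4. Discussion

The error of RadGP per location is governed by the squared covariance mass outside the radius. Under Condition 1, clustering of the locations does not change the bound. It does increase the number of parents, so under infill the multiscale graphs of Schäfer et al. (2021) remain much sparser where their theory applies.

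Several questions remain. We have not optimized the dependence on $\kappa$ in Theorem 1, and we claim improved dependence on $q$ only under Condition 1 and for the Gaussian covariance. The leading constants of the logarithmic radii are undetermined, and our Gaussian lower bound assumes $q\ge n^{-1/12}$. Finally, Theorem 4(ii) concerns a whole family. Particular long memory covariances, such as the Cauchy with $\lambda\le d$, may still be stable.

# Supplementary Material

Section S1 derives (1) from four local estimates. Section S2 verifies them, Section S3 proves Theorems 3 and 4, and Section S4 proves Corollary 1. Positive constants $c,C$ may change from line to line. Convolutions of sequences are over $\mathbb Z^d$.

Subadditivity gives $\varphi(t)\le1+t$, and hence
$$\omega(x+y)\le(1+|y|)^re^{1+|y|}\omega(x),\tag{S1}$$
where the exponential factor can be omitted if $\varphi=0$. Also, if $t\le t_1+t_2$, then
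$$\omega(t_1)\omega(t_2)\le2^r\omega(t)\{(1+t_1)^{-r}+(1+t_2)^{-r}\}.\tag{S2}$$
In particular $\omega*\omega\le C\omega$, both on $\mathbb Z^d$ and on $\mathbb R^d$.

## S1. Auxiliary Lemmas for the Main Theorems

### S1.1. Local Norms

Regard $u\in\mathbb R^n$ as a function on $\mathcal D$, so that supports and pointwise products $gu$ make sense. Put $\langle u,v\rangle=u^{\top}\Sigma v$ and $\|u\|^2=\langle u,u\rangle$. The $e_i$ are orthonormal for this inner product. Each $e_i$ is supported on $\{w_1,\dots,w_i\}$ and is orthogonal to all vectors supported on $\{w_1,\dots,w_{i-1}\}$.

Fix a nonnegative $\chi\in C_c^\infty((-1,1)^d)$ whose integer translates $\chi_k=\chi(\cdot-k)$ sum to one. Define
$$U_k=k+(-1,1)^d,\qquad [u]_k=\|\chi_ku\|,\qquad I_m=\{i:w_i\in m+[0,1)^d\}.$$
Throughout Section S1 we assume the following, for some $A\ge\max\{1,K(0)\}$.

- **(H1)** If $u$ and $v$ are supported in $U_k$ and $U_l$, then $|\langle u,v\rangle|\le A\omega(k-l)\|u\|\|v\|$.
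- **(H2)** For all $u$, $\sum_k[u]_k^2\le A\|u\|^2$.
- **(H3)** There are $t_{ik}\ge0$, with $\sum_it_{ik}^2\le A$ for each $k$, such that $|\langle\chi_ke_i,v\rangle|\le A\omega(k-l)t_{ik}\|v\|$ whenever $|k-l|_\infty\ge3$ and $v$ is supported in $U_l$.
- **(H4)** For each $k$, $\sum_{i:\,|w_i-k|_\infty\ge2}[e_i]_k^2\le A$.

We also assume $\gamma(\omega)\le\gamma_0$, where $\gamma_0=\gamma_0(A,d,r)>0$ is specified in the next proof. Constants in this section depend only on $A,d,\omega$.

### S1.2. Decay of Projections and Innovations

**Lemma S1.** *Let $u$ be supported on $S\subset\mathcal D$, and let $b_l\ge0$. Suppose that $|\langle u,v\rangle|\le b_l\|v\|$ for every $l$ and every $v$ supported in $S\cap U_l$. Then $[u]\le C\,\omega*b$. In particular, the orthogonal projection $P_S$ onto vectors supported on $S$ satisfies $[P_Sf]\le C\,\omega*[f]$ for all $f$.*

*Proof.* For an integer $R\ge1$, put $y_m=(\sum_{|k-m|_\infty\le R}[u]_k^2)^{1/2}$. Fix $m$ and set
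$$\psi_k=\min\{1,(3-|k-m|_\infty/R)_+\},\qquad v=\sum_k\psi_k\chi_ku .$$
We have $\chi_kv=\chi_ku$ for $|k-m|_\infty\le R$, so $y_m\le A^{1/2}\|v\|$ by (H2). Moreover $[v]_l=0$ unless $|l-m|_\infty\le3R$. With $\theta(z)=\omega(z)\min(1,|z|/R)$, (H1) gives
$$\|v\|^2=\sum_l\psi_l\langle u,\chi_lv\rangle+\sum_{k,l}(\psi_k-\psi_l)\langle\chi_ku,\chi_lv\rangle\le\sum_l[v]_l\{b_l+A(\theta*[u])_l\}.$$
Apply Cauchy–Schwarz and (H2), cover the cube of radius $3R$ by $3^d$ cubes of radius $R$, and use Minkowski's inequality. This yields
$$y\le\beta*y+C\,\omega*b,\qquad \beta(z)=A^2\sum_{t\in\{-2R,0,2R\}^d}\theta(z+t).\tag{S3}$$
Choose $R=R(A,d,r)$ so that $\sum_z\beta(z)\le1/8$. By (S1), $\beta\le C_1\omega$ with $C_1=C_1(A,d,r)$.

Let $\omega_T(x)=\omega(\max(|x|,T))$. For $T\ge J\ge1$, (S2) gives
$$\sum_{|z|>J}\beta(z)\omega_T(x-z)\le C_2J^{d-r}\omega_T(x),\qquad C_2=C_2(A,d,r).$$
Fix an integer $J$ with $C_2J^{d-r}\le1/4$, and put $\gamma_0=1/(2J)$. For $|z|\le J$,
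$$\omega_T(x-z)/\omega_T(x)\le\sup_{t\ge T}\omega(t)/\omega(t+J).$$
As $T\to\infty$, the right side has limit at most $e^{J\gamma(\omega)}<2$. For large $T$ we therefore have $\beta*\omega_T\le\omega_T/2$. Since $y$ is bounded and $\omega_T\le\omega\le\omega_T/\omega(T)$, iterating (S3) gives $[u]\le y\le C\,\omega*b$.

For the last claim take $u=P_Sf$ and $b=A\,\omega*[f]$. ∎

When $\varphi=0$, the quantities $R,C_1,J,T$ can be chosen polynomially bounded in $A$. The same is then true of all constants in this section.

The next lemma bounds all innovations from one cube together, however many there are.

**Lemma S2.** *(a) If $|k-m|_\infty\ge4$, then $(\sum_{i\in I_m}[e_i]_k^2)^{1/2}\le C\omega(k-m)$.*

*(b) For every $u$ and $m$, $(\sum_{i\in I_m}\langle u,e_i\rangle^2)^{1/2}\le C(\omega*[u])_m$.*

*Proof.* (a) For $i\in I_m$, the vector $u_i=\sum_{|k-m|_\infty\ge3}\chi_ke_i$ is supported on $S=\{w_1,\dots,w_{i-1}\}$. Let $v$ be supported in $S\cap U_l$. Then $\langle e_i,v\rangle=0$, so $\langle u_i,v\rangle=-\sum_{|k-m|_\infty\le2}\langle\chi_ke_i,v\rangle$. By (H3) and (H1), Lemma S1 applies to $u_i$ with
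$$b^{(i)}_l=\begin{cases}A\sum_{|k-m|_\infty\le2}\omega(k-l)t_{ik},&|l-m|_\infty\ge5,\\ A\sum_{|k-m|_\infty\ge3}\omega(k-l)[e_i]_k,&|l-m|_\infty\le4.\end{cases}$$
Minkowski's inequality, with (H3) in the first case and (H4) in the second, gives $\{\sum_{i\in I_m}(b_l^{(i)})^2\}^{1/2}\le C\omega(l-m)$. Hence
$$\Big(\sum_{i\in I_m}[u_i]_k^2\Big)^{1/2}\le C(\omega*\omega)(k-m)\le C\omega(k-m).$$
Finally, $[u_i]_k=[e_i]_k$ when $|k-m|_\infty\ge4$.

(b) Let $g=\sum_{|k-m|_\infty\le3}\chi_k$. By (H1) and (H2), the functional $v\mapsto\langle u,gv\rangle$ has norm at most $C(\omega*[u])_m$. Bessel's inequality therefore handles the terms $\langle u,ge_i\rangle$. The remaining terms satisfy
$$|\langle u,(1-g)e_i\rangle|\le A\sum_{|k-m|_\infty\ge4}(\omega*[u])_k[e_i]_k,$$
and are handled by (a) and Minkowski's inequality. ∎

### S1.3. Upper Bound for the Coupling Error

Define the lower triangular matrix $E$ by $E_{ii'}=\langle\hat e_i-e_i,e_{i'}\rangle$, so that $\hat L^{\top}=(I+E)L^{\top}$. Let $\mathbf 1_j$ be the $j$th coordinate vector, and put $\mathbf c_j=L^{-1}\mathbf 1_j=(\langle\mathbf 1_j,e_i\rangle)_{i\le n}$. With the standard normal vector $\varepsilon=L^{\top}Z_{\mathcal D}$, we have the identities
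$$Z_{w_j}-\hat Z_{w_j}=\mathbf c_j^{\top}E(I+E)^{-1}\varepsilon,\qquad L^{\top}\hat\Sigma L=(I+E)^{-1}(I+E)^{-\top}.\tag{S4}$$

**Lemma S3.** *There is $\rho_0$ such that, for $\rho\ge\rho_0$, every $\rho$-radial graph and every $j$,*
$$\|E\|_2\le C\tau_1(\rho)\le1/2,\qquad |E\mathbf c_j|^2+|E^{\top}\mathbf c_j|^2\le C\tau_2(\rho).$$
*Consequently (1) holds.*

*Proof.* Let $\rho\ge6\sqrt d$ and put $\omega^\rho(z)=\omega(z)1\{|z|\ge\rho-2\sqrt d\}$. By (S1), $\|\omega^\rho\|_{\ell^1}\le C\tau_1(\rho)$ and $\|\omega^\rho\|_{\ell^2}^2\le C\tau_2(\rho)$. For $i\in I_m$, let $P=P_{\mathrm{pa}(w_i)}$ and
$$f_i=\sum_{|k-m|\ge\rho-2\sqrt d}\chi_ke_i,\qquad x_i=(I-P)f_i .$$
The vector $e_i-f_i$ is supported on $\{w_i\}\cup\mathrm{pa}(w_i)$ and is positive at $w_i$. As $Pe_i=0$, the vector $e_i-x_i=(I-P)(e_i-f_i)$ is a positive multiple of $\hat e_i$. Also $x_i$ is supported on the predecessors of $w_i$, so it is orthogonal to $e_i$. Therefore
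$$\hat e_i=(e_i-x_i)/(1+\|x_i\|^2)^{1/2}.$$
It follows that $|E_{ii}|\le\|x_i\|$, and $|E_{ii'}|\le|\langle x_i,e_{i'}\rangle|$ for $i'\ne i$.

By (H2), $[\chi_ke_i]_l\le A^{1/2}[e_i]_k1\{|k-l|_\infty\le1\}$. Lemmas S1 and S2(a) thus give
$$\Big(\sum_{i\in I_m}[x_i]_k^2\Big)^{1/2}\le C(\omega*\omega^\rho)(k-m).$$
By Lemma S2(b) and Minkowski's inequality,
$$\Big(\sum_{i\in I_m}\sum_{i'\in I_{m'}}\langle x_i,e_{i'}\rangle^2\Big)^{1/2}\le C(\omega*\omega^\rho)(m-m').$$
Summing the squares over $m'$ gives $\sum_{i\in I_m}\|x_i\|^2\le C\|\omega^\rho\|_{\ell^2}^2$. Hence the $I_m\times I_{m'}$ block of $E$ has Frobenius norm at most $\zeta(m-m')$, where
$$\zeta=C\,\omega*\omega^\rho+C\|\omega^\rho\|_{\ell^2}1_{\{0\}}.$$
Young's inequality gives $\|E\|_2\le\|\zeta\|_{\ell^1}\le C\tau_1(\rho)$, which is at most $1/2$ for large $\rho$.

By Lemma S2(b) with $u=\mathbf 1_j$, the Euclidean norms of the blocks of $\mathbf c_j$ sum to at most $C$. Thus $|E\mathbf c_j|$ and $|E^{\top}\mathbf c_j|$ are at most $C\|\zeta\|_{\ell^2}\le C\tau_2(\rho)^{1/2}$. Now (1) follows from (S4). ∎

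## S2. Proofs of Theorems 1 and 2

### S2.1. Proof of Theorem 1

Each $U_k$ contains at most $M=C\max(1,q^{-d})$ locations. Since $\lambda_{\min}(\Sigma)\le K(0)\le1$, we have $M\le C\kappa$. If $u$ and $v$ are supported in $U_k$ and $U_l$, then
$$|\langle u,v\rangle|\le CM\omega(k-l)|u||v|\le C\kappa\,\omega(k-l)\|u\|\|v\|.$$
For any $u$, $\sum_k[u]_k^2\le M|u|^2\le C\kappa\|u\|^2$. Multiplication by $\chi_k$ has rank at most $M$ and squared operator norm at most $C\kappa$, so $\sum_i[e_i]_k^2\le C\kappa^2$. Thus (H1)–(H4) hold with $t_{ik}=[e_i]_k$ and $A=C\kappa^2$, and Lemma S3 applies. ∎

### S2.2. Proof of Theorem 2

Identify $u$ with the measure having mass $u(w_j)$ at $w_j$, and let $\|\cdot\|_{(\sigma)}$ be the norm of the Sobolev space $H^\sigma(\mathbb R^d)$. Since $\mathcal FK_2$ decays rapidly, Condition 1 gives $\mathcal FK\asymp(1+|\xi|)^{-2s}$. Hence $\|u\|\asymp\|u\|_{(-s)}$, uniformly in $\mathcal D$.

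We use three standard facts (Hörmander, 1985, §18.1). Multiplication by a smooth function is bounded on $H^\sigma$, with norm controlled by the suprema of finitely many derivatives. A pseudodifferential operator of order $m$ maps $H^\sigma$ boundedly to $H^{\sigma-m}$. Its commutator with multiplication by a function in $C_c^\infty$ has order $m-1$.

*Verification of (H2).* For independent random signs $\sigma_k$, we have $\sum_k[u]_k^2=\mathbb E\|(\sum_k\sigma_k\chi_k)u\|^2$. The derivatives of $\sum_k\sigma_k\chi_k$ are bounded uniformly in the signs, so this is at most $C\|u\|^2$.

*Verification of (H1) and (H3).* If $u$ and $v$ are supported in $k+[-2,2]^d$ and $l+[-2,2]^d$, then
$$\Big|\iint K_2(x-y)\,u(dx)\,v(dy)\Big|\le C\omega(k-l)\|u\|_{(-s-d)}\|v\|_{(-s-d)}.\tag{S5}$$
Indeed, multiply $K_2(x-y)$ by smooth cutoffs for the two cubes. Each derivative of the product is $O\{\omega(k-l)\}$. Its Fourier transform is therefore at most $C\omega(k-l)\{(1+|\xi|)(1+|\xi'|)\}^{-s-2d}$, and Cauchy–Schwarz gives (S5).

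If $|k-l|_\infty\ge3$, then $K_1(x-y)=0$ on $U_k\times U_l$, so (S5) gives (H1). For other $k,l$, (H1) follows from Cauchy–Schwarz.

The inequality in (H3) follows from (S5) with $t_{ik}=\|\chi_ke_i\|_{(-s-d)}$. For each $\xi$, the functional $u\mapsto\mathcal F(\chi_ku)(\xi)$ has norm at most $C(1+|\xi|)^s$. Bessel's inequality then gives
$$\sum_it_{ik}^2\le C\int(1+|\xi|)^{-2d}\,d\xi\le C.$$

*Verification of (H4).* By translation take $k=0$, and let $|w_i|_\infty\ge2$. We prove the Caccioppoli inequality
$$[e_i]_0\le Ct,\qquad t=\sum_l\omega(l)t_{il}.\tag{S6}$$
Together with Minkowski's inequality, it implies (H4).

Fix a real $h\in C_c^\infty((-2,2)^d)$ equal to one on $[-1,1]^d$. Put
$$u=\sum_{|l|_\infty\le3}\chi_le_i,\qquad v=h^du=h^de_i,\qquad a_j=\|h^{d-j}u\|_{(-s-j)}\quad(0\le j\le d).$$
Then $[e_i]_0\le Ca_0$, $a_0\asymp\|v\|$ and $a_d\le Ct$. Since $h(w_i)=0$, we have $\langle h^dv,e_i\rangle=0$, and so
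$$\|v\|^2=\iint K(x-y)\{h(y)^d-h(x)^d\}\,v(dx)\,e_i(dy).$$
By (S5), the contribution of $K_2$ is at most $Ca_0t$. In the contribution of $K_1$ we may replace $e_i$ by $u$, and we expand
$$h(y)^d-h(x)^d=-\sum_{j=1}^d\binom dj\{h(x)-h(y)\}^jh(y)^{d-j}.$$
The kernel $K_1(x-y)\{h(x)-h(y)\}^j$ is that of the $j$-fold commutator of $h$ with convolution by $K_1$. This operator has order $-2s-j$, so it maps $H^{-s-j}$ to $H^s$. We obtain the case $j=0$ of
$$a_j\le C(a_{j+1}+\dots+a_d+t),\qquad 0\le j\le d-1.\tag{S7}$$

For $1\le j\le d-1$, let $\Lambda$ be the Fourier multiplier $(1+|\xi|^2)^{-s-j}$, and let $z=h^{d-j-1}u$. In the distributional pairing,
$$a_j^2=(\Lambda hz,hz)=(\Lambda z,h^2z)+((\Lambda h-h\Lambda)z,hz)\le Ca_{j+1}(a_{j-1}+a_j).$$
Write $\Theta=a_{j+1}+\dots+a_d+t$. If (S7) holds for $j-1$, then $a_j^2\le C\Theta(a_j+\Theta)$, which gives (S7) for $j$. Substituting backwards from $a_d\le Ct$ yields $a_0\le Ct$, and (S6) follows.

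Lemma S3 now proves the first assertion. The constant $A$ depends only on $d,r,s$ and the constants in Condition 1. In the exponential case, Condition 1 holds for $\omega(t)=(1+t)^{-d-1}e^{-\gamma t}$ with the same constants for all $0<\gamma\le\min(1,a/2)$. We may therefore choose $\gamma\le\gamma_0(A,d,d+1)$ and apply Lemma S3 again. ∎

## S3. Proofs of Theorems 3 and 4

For any coupling $(X,Y)$ of the two laws, $\Sigma-\hat\Sigma=\mathbb E(X-Y)X^{\top}+\mathbb EY(X-Y)^{\top}$. Cauchy–Schwarz, applied to rows and to columns respectively, gives
$$\|\Sigma-\hat\Sigma\|_F\le(\|\Sigma\|_2^{1/2}+\|\hat\Sigma\|_2^{1/2})\,W_2.\tag{S8}$$
We also use $K_*(x)=(1-|x|)_+^{d+1}$. It is a scale mixture, over all scales in $(0,1)$, of the positive definite function $(1-|x|)_+^d$ (Wendland, 2004, Theorem 6.20). Hence $\mathcal FK_*>0$.

### S3.1. Proof of Theorem 3

(i) Let $G=\omega*\omega$ on $\mathbb R^d$. This is an isotropic covariance, and $G\asymp\omega$ by (S1) and (S2). Take $K=c_0(K_*+\eta G)$, with $c_0$ and $\eta$ small. On the grid, $\Sigma=c_0(I+\eta\Gamma)$, where $\Gamma_{ij}=G(w_i-w_j)$.

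Expand the regression coefficients of $Z_{w_i}$ on its predecessors in a Neumann series. For the coefficient of $Z_{w_j}$, the first term is $\eta\Gamma_{ij}$, and the $k$th has modulus at most $(C\eta)^k\omega(w_i-w_j)$. For small fixed $\eta$, it follows that $|e_i(w_j)|\ge c\,\omega(w_i-w_j)$ for all $j<i$, in any ordering.

For a minimal graph, $\hat e_i(w_j)=0$ when $|w_i-w_j|\ge\rho$. Hence
$$\|E\|_F^2=\sum_i\|\hat e_i-e_i\|^2\ge cn\sum_{z\in\mathbb Z^d:\ \rho\le|z|\le N/2}\omega(z)^2\ge cn\tau_2(\rho).$$
The last step holds when $N/\rho$ is large, because $\tau_2(b\rho)\le4^rb^{d-2r}\tau_2(\rho)$ for $b,\rho\ge1$.

Next, $L^{-1}(\hat\Sigma^{-1}-\Sigma^{-1})L^{-\top}=E+E^{\top}+E^{\top}E$. Since $E$ is triangular and $\|E\|_2\le1/2$, this matrix has Frobenius norm at least $(\sqrt2-1/2)\|E\|_F$. The eigenvalues of $\Sigma$, and by (S4) those of $\hat\Sigma$, are bounded away from zero and infinity. Thus $\|\Sigma-\hat\Sigma\|_F\ge c\|E\|_F$, and (S8) proves (i).

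(ii) We first show that
$$|\hat\Sigma_{jj'}|\le C\tau_2(\rho)\quad\text{if }|w_j-w_{j'}|\ge10\rho.\tag{S9}$$
Let $\|y\|_*=|L^{\top}y|=\sup_uy^{\top}u/\|u\|$. Multiplication by any partial sum of the $\chi_k$ is uniformly bounded for $\|\cdot\|$, and so by duality for $\|\cdot\|_*$.

Put $y=\hat\Sigma\mathbf 1_j$ and $g=\sum_{|k-w_j|\ge\rho}\chi_k$, and define $y',g'$ likewise from $j'$. By (H1) and (H2), $|\langle\mathbf 1_j,gu\rangle|\le C\tau_2(\rho)^{1/2}\|u\|$. This says that $\|g\,\Sigma\mathbf 1_j\|_*\le C\tau_2(\rho)^{1/2}$. By (S4) and Lemma S3,
$$\|(\hat\Sigma-\Sigma)\mathbf 1_j\|_*\le4|(E+E^{\top}+E^{\top}E)\mathbf c_j|\le C\tau_2(\rho)^{1/2}.$$
Therefore $\|gy\|_*$ and $\|g'y'\|_*$ are at most $C\tau_2(\rho)^{1/2}$.

Let $h=\sum_{|k-w_j|\ge5\rho}\chi_k$, so that $h(w_j)=0$ and $h(w_{j'})=1$. Then
$$\hat\Sigma_{jj'}=(hy)^{\top}\hat\Sigma^{-1}y'-y^{\top}\hat\Sigma^{-1}(hy')=\sum_{a,b}\{h(w_a)-h(w_b)\}(\hat\Sigma^{-1})_{ab}\,y_ay'_b.$$
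By minimality, a nonzero term has $|w_a-w_b|<2\rho$. Both points then lie at a distance between $3\rho-\sqrt d$ and $7\rho+\sqrt d$ from $w_j$, where $g=g'=1$. We may thus replace $y,y'$ by $gy,g'y'$. Since $\hat\Sigma^{-1}\preceq(9/4)\Sigma^{-1}$, Cauchy–Schwarz gives (S9).

At least $cnM\rho^d$ pairs have distance in $[10\rho,20\rho]$. For these pairs $|\Sigma_{jj'}|\ge c\rho^{-r}$, whereas $\tau_2(\rho)\asymp\rho^{d-2r}=o(\rho^{-r})$. Hence $\|\Sigma-\hat\Sigma\|_F^2\ge cnM\rho^{d-2r}$ for large $\rho$. Row sums give $\|\Sigma\|_2\le CM$, and $\hat\Sigma\preceq4\Sigma$. Now apply (S8). ∎

### S3.2. Proof of Theorem 4

Consider the sites
$$\{4j+\tfrac12:0\le j<t\}\cup\{-3,-2,\dots,4t-2\}$$
with radius $9/4$. Order the half-integers first, and then the integers increasingly. In the minimal graph the half-integers have no parents. Each integer $k\ge-1$ has three parents: $k-1$, $k-2$ and the nearest half-integer site.

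Let $X_j$ contain the RadGP values at sites $4j-3$ and $4j-2$. By stationarity, $X_{j+1}=BX_j+\xi_j$, where $B$ does not depend on $j$ and $\xi_j$ is independent of $X_j$. Suppose that $B$ has an eigenvalue of modulus greater than two. Then $\mathbb E|X_t|^2\ge c4^t$, since $X_0$ has nonsingular covariance, and so
$$W_2\ge(\operatorname{tr}\hat\Sigma)^{1/2}-(\operatorname{tr}\Sigma)^{1/2}\ge c2^t-C\sqrt t.\tag{S10}$$
As $n$ is linear in $t$, it suffices to find such an eigenvalue.

(i) Place site $y$ at $(by,0,\dots,0)$, where $b=4\rho/9$. As $b\to0$, the regression weights converge to those of quadratic interpolation. This is the flat limit of Driscoll and Fornberg (2002), used for Vecchia processes by Szabo and Zhu (2024), and it has a short proof here.

On the line, $Z$ is twice continuously differentiable in mean square. The variables $Z(0),Z'(0),Z''(0)$ are linearly independent because there is a spectral density. Taking divided differences shows that the covariance of the three parents has smallest eigenvalue at least $cb^4$. The quadratic interpolation error has variance $o(b^4)$. The difference between the two predictors is a projection of that error, so their weights differ by $o(1)$.

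To compute the limit of $B$, set the noise and the value at $1/2$ to zero. The values at $-3,\dots,2$ then lie on one quadratic that vanishes at $1/2$. This gives
$$B\longrightarrow\begin{pmatrix}3/7&-4/5\\12/7&-3\end{pmatrix}.$$
The limit has trace $-18/7$ and determinant $3/35$, so it has an eigenvalue below $-5/2$. This proves (i).

(ii) By (i) and continuity, we can fix a Gaussian covariance $G$ and $\theta>0$ as follows. On the unscaled sites, the covariance $G(y-y')+\theta1\{y=y'\}$ gives a matrix $B_1$ with an eigenvalue below $-5/2$.

Put $b=4\rho/9$, $\ell=\lfloor\eta\rho\rfloor$ and $M=\ell^d$, where $\eta<1/(9\sqrt d)$ and $\rho\ge1/\eta$. Replace site $y$ by the cluster $(by,0,\dots,0)+\{1,\dots,\ell\}^d$, and take
$$K(x)=\lambda_0\{K_*(x)+(\theta M)^{-1}G(x/b)\}.$$
Then $q\ge1$ and $\Sigma\succeq\lambda_0I$. Points of clusters $y$ and $y'$ are at distance less than $\rho$ exactly when $|y-y'|\le2$. Order the clusters as the sites were ordered, with any order inside each cluster. By the chain rule, RadGP gives each cluster its true conditional law given its parent clusters. The recursion above thus holds with $X_j\in\mathbb R^{2M}$.

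Let $\Pi$ be the $M\times M$ matrix with all entries $1/M$. The covariance between clusters $y$ and $y'$ is
$$(\lambda_0/\theta)\big[\theta1\{y=y'\}I+G(y-y')\Pi+O(\eta)\big],$$
where the error is in spectral norm and is uniform in $\rho$. Since $\theta>0$ is fixed, each regression matrix equals the corresponding scalar weight times $\Pi$, up to $O(\eta)$. Hence $B=B_1\otimes\Pi+O(\eta)$.

The matrix $B_1\otimes\Pi$ is orthogonally similar to $B_1\oplus0$. Its resolvent on a small circle around the unstable eigenvalue is therefore bounded independently of $M$. For a small $\eta$ independent of $\rho$, the matrix $B$ has an eigenvalue inside this circle, and (S10) applies.

Finally, $M^{-1}G(x/b)\le CM^{-1}b^d(1+|x|)^{-d}\le C\eta^{-d}(1+|x|)^{-d}$. A small $\lambda_0$ depending only on $d$ thus ensures $0\le K(x)\le(1+|x|)^{-d}$. ∎

## S4. Proof of Corollary 1

The quantity $\mathcal W$ is nonincreasing in $\rho$. It therefore suffices to prove each lower bound at the largest radius allowed.

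### S4.1. Matérn and Generalized Cauchy Covariances

Take a smooth $\eta$, supported in the unit ball and equal to one near the origin. Set $K_1=\eta K$ and $K_2=(1-\eta)K$.

For the Matérn covariance, $\mathcal FK\propto(1+|\xi|^2)^{-s}$ with $s=\nu+d/2$. Convolution with $\mathcal F\eta$ preserves its derivative bounds, and all derivatives of $K_2$ are $O(e^{-|x|/2})$. Theorem 2 gives $\mathcal W\le Cne^{-c\rho}$ for $\rho\ge\rho_0$.

Conversely, place $n$ points on a line at spacing $\rho=(\log n)/3$ and use the empty graph. The covariance at distance $\rho$ is $e^{-\{1+o(1)\}\rho}$, so (S8) gives $W_2^2\ge n^{1/3-o(1)}$. This proves (1).

For the Cauchy covariance, all derivatives of $K_2$ are $O\{(1+|x|)^{-\lambda}\}$. Near the origin, $|\partial^\alpha(K-1)|\le C_\alpha|x|^{\delta-|\alpha|}$. Split $\eta(K-1)$ smoothly into pieces supported where $|x|\asymp2^{-j}$. For every $m$, the $\alpha$th derivative of the transform of the $j$th piece is at most
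$$C_{\alpha,m}2^{-j(d+\delta+|\alpha|)}(1+2^{-j}|\xi|)^{-m}.$$
Summing over $j$ gives the bounds on $\mathcal FK_1$ with $2s=d+\delta$.

Moreover, $K$ is a gamma mixture of the functions $e^{-t|x|^\delta}$. Their transforms are proportional to isotropic stable densities, which are comparable to $(1+|\xi|)^{-d-\delta}$ uniformly for $t\in[1,2]$ (Blumenthal and Getoor, 1960). Hence Condition 1 holds with $\omega(t)=(1+t)^{-\lambda}$, and $\mathcal W\le Cn\rho^{d-2\lambda}$ for $\rho\ge\rho_0$.

If $\rho=bn^{1/(2\lambda-d)}$ with $b$ fixed, then $\rho=o(n^{1/d})$. Theorem 3(ii), applied to the unit grid, bounds $\mathcal W$ away from zero. This proves (3).

### S4.2. Gaussian Covariance: Upper Bound

Here $\|u\|^2=c_d\int e^{-|\xi|^2/4}|\mathcal Fu|^2\,d\xi$, which also defines the norm of a complex vector. We have $\lambda_{\min}(\Sigma)\ge e^{-C/q^2}$ (Wendland, 2004, Theorem 12.3). Row sums of a Gaussian kernel matrix give $\int e^{-|\xi|^2/16}|\mathcal Fu|^2\,d\xi\le Cq^{-d}|u|^2$. Hence, for $Q=C_0/q$ with $C_0$ large,
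$$c_d\int_{|\xi|>Q}e^{-|\xi|^2/8}|\mathcal Fu|^2\,d\xi\le\tfrac18\|u\|^2,\qquad \|gu\|\le e^{Q^2}\sup|g|\,\|u\|.\tag{S11}$$

Fix $i$ and translate so that $w_i=0$. We use exponential weights, as in Combes and Thomas (1973). Let $|a|\le1/Q$ and $v=e^{a\cdot x}e_i$. Since $(e^{2a\cdot x}-1)e_i$ is orthogonal to $e_i$,
$$1=\langle e^{a\cdot x}v,e^{-a\cdot x}v\rangle=c_de^{|a|^2/4}\int\cos(a\cdot\xi/2)\,e^{-|\xi|^2/4}|\mathcal Fv|^2\,d\xi\ge\tfrac12\|v\|^2,$$
by (S11) and $\cos(1/2)\ge7/8$. It follows that, with $\imath^2=-1$,
$$\|e^{(a+\imath t)\cdot x}e_i\|\le2e^{Q|t|}\qquad(|a|\le1/Q,\ t\in\mathbb R^d).\tag{S12}$$
For $|t|>Q$, this comes from the second part of (S11). For $|t|\le Q$, use $|\xi+t|^2\ge|\xi|^2-2Q|t|$ on $|\xi|\le Q$. Elsewhere use $|\xi+t|^2\ge|\xi|^2/2-|t|^2$ and the first part of (S11).

Put $b=1/(dQ)$ and $\epsilon=\exp\{-b\rho/(2\sqrt d)\}$. Let $g(x)=\prod_{\mathbf u}\exp(-\epsilon e^{b\,\mathbf u\cdot x})$, where $\mathbf u$ runs over the $2d$ signed coordinate vectors. Mellin inversion and Stirling's formula give, for $y>0$,
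$$e^{-y}=1+\frac1{2\pi}\int_{\mathbb R}\Gamma(-\tfrac12+\imath t)\,y^{1/2-\imath t}\,dt,\qquad |\Gamma(-\tfrac12+\imath t)|\le Ce^{-\pi|t|/2}.$$
Insert this in each factor of $g$ and expand. Every term of $g-1$ carries a factor of modulus at most $\epsilon^{1/2}$. It integrates exponentials whose exponent vectors have real part of length at most $1/Q$ and imaginary part of length at most $Q^{-1}\sum_{\mathbf u}|t_{\mathbf u}|$. As $\pi/2>1$, (S12) gives $\|(g-1)e_i\|\le C\epsilon^{1/2}$.

If $\rho\ge Cq^{-1}\log(n/q)$ with $C$ large, then $\epsilon\le(q/n)^3$, and $1/\epsilon\ge2Q^2$ for large $n$. On $|x|\ge\rho$ we have $g\le e^{-1/\epsilon}$. By (S11), the vector $1\{|x|<\rho\}\,ge_i$ is therefore within $C\epsilon^{1/2}$ of $e_i$.

This vector is supported on $\{w_i\}\cup\mathrm{pa}(w_i)$. The projection of $e_i$ onto all such vectors is $\langle e_i,\hat e_i\rangle\hat e_i$, and $\langle e_i,\hat e_i\rangle>0$. Hence
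$$\|\hat e_i-e_i\|^2\le2(1-\langle e_i,\hat e_i\rangle^2)\le C\epsilon.$$
Thus $\|E\|_F^2\le Cn\epsilon\to0$. Since $|\mathbf c_j|=1$, (S4) gives $W_2^2\le Cn^2\epsilon\le C/n$.

### S4.3. Gaussian Covariance: Lower Bound

Place $n$ points on a line at spacing $q$. Condition each on the preceding $m=\lceil(\log n)/(8q^2)\rceil$ points, or on all predecessors if there are fewer. This graph is $\rho$-radial for the stated radii.

Put $\mu=e^{-q^2}$. The true autocovariances are $R_k=\mu^{k^2}$. The RadGP is the stationary autoregression of order $m$ whose autocovariances $\hat R_k$ agree with $R_k$ up to lag $m$. We use two facts on the associated Rogers–Szegő polynomials (Simon, 2005, §1.6). The partial autocorrelations are $\alpha_k=(-1)^{k-1}\mu^k$, and all zeros of the autoregressive polynomial $a_m$ have modulus $1/\mu$.

We have $\sum_k\hat R_kz^k=\sigma_m^2/\{a_m(z)a_m(1/z)\}$, with $a_m(0)=1$ and $\sigma_m^2\le1$. The Durbin–Levinson recursion and Gauss's product formula give, respectively,
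$$\sum_{k\in\mathbb Z}\hat R_k=\prod_{k=1}^m\frac{1+\alpha_k}{1-\alpha_k},\qquad \sum_{k\in\mathbb Z}R_k=\prod_{k=1}^\infty\frac{1+\alpha_k}{1-\alpha_k}\ge1.$$
The logarithm of their ratio has modulus
$$\sum_{j\text{ odd}}\frac{2\mu^{(m+1)j}}{j(1+\mu^j)}\ge\mu^{m+1}.$$
Hence $|\sum_k(R_k-\hat R_k)|\ge\mu^{m+1}/2$.

Cauchy's estimate on $|z|=\mu^{-1/2}$ gives $|\hat R_k|\le(3/q^2)^{2m}\mu^{|k|/2}$, and $R_k$ obeys the same bound. For $J=\lceil Cmq^{-2}\log(3/q^2)\rceil$, we therefore have $\sum_{|k|>J}(|R_k|+|\hat R_k|)\le\mu^{m+1}/4$. It follows that
$$\sum_{|k|\le J}(R_k-\hat R_k)^2\ge c\mu^{2m}/J,\qquad \|\Sigma\|_2+\|\hat\Sigma\|_2\le CJ.$$
If $q\ge n^{-1/12}$, then $J\le Cn^{1/3}\log^2n\le n/2$ for large $n$. Also $\mu^{2m}\ge cn^{-1/4}$. By (S8),
$$W_2^2\ge cn\mu^{2m}/J^2\ge cn^{1/12}/\log^4n\to\infty .$$
This completes the proof of (2). ∎
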